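\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\mk}{\mathcal K}
\newcommand{\mn}{\mathcal N}
\newcommand{\ms}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}

\title[Large-data solutions of the two-phase fluid model]{Global weak solutions with large data for the two-phase Euler/Navier--Stokes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isothermal Euler equations, coupled through a drag force with the isentropic Navier--Stokes equations with $\gamma>3/2$, have global weak solutions on the three-dimensional torus for data of arbitrary size. The data need only have finite energy and a particle density in $L^{5/3}$. All four equations hold in the sense of distributions, with no defect measure, and the energy inequality holds up to an arbitrarily small prescribed constant. This constant can be removed when the Euler data contain a shock and the viscous data are Lipschitz and free of vacuum. Such data are dense in the energy space. The main step is the construction of a solution operator for the Euler phase which is causal and continuous in the weak topology of the viscous velocity. It lets us combine convex integration with the Lions--Feireisl theory, although no uniqueness or stability is available for the viscous phase.
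\end{abstract}

\maketitle

\section{Introduction and main results}

This paper treats the large-data Cauchy problem for a fluid model of particles dispersed in a viscous gas. The particles have density $\rho$ and velocity $u$, and the gas has density $n$ and velocity $v$. These are functions on $\T^3\times\R_+$, with $\T^3=\R^3/\mathbb Z^3$, which solve
\begin{equation}\label{eq}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=-\rho(u-v),\\
&\pa_t n+\nabla\cdot(nv)=0,\\
&\pa_t(nv)+\nabla\cdot(nv\otimes v)+\nabla n^\gamma+Lv=\rho(u-v).
\end{aligned}
\end{equation}
Here $Lv=-\mu\Delta v-(\mu+\lambda)\nabla(\nabla\cdot v)$, with $\mu>0$ and $2\mu+\lambda>0$. We write $m=\rho u$ and $q=nv$ for the momenta, and prescribe
\begin{equation}\label{ini}
(\rho,m,n,q)|_{t=0}=(\rho_0,m_0,n_0,q_0).
\end{equation}

\subsection{Origin of the model and earlier work}
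System \eqref{eq} arises from the Vlasov--Fokker--Planck/Navier--Stokes equations when local alignment and noise are strong. Choi \cite{Choi} derived it formally, constructed global classical solutions for data that are small in $H^s$, and proved exponential alignment of the two velocities on the torus. The limit was justified in \cite{CJ} for as long as a strong solution exists. Later work has given optimal decay in the whole space \cite{WZZ}, well-posedness in critical Besov spaces \cite{LS}, and the low Mach number limit \cite{LNZZ}. These global results all concern small perturbations of a constant state.

For large data one must expect shocks in the Euler phase, and hence work with weak solutions. The viscous phase alone is covered by the theory of Lions \cite{Lions} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Mellet and Vasseur \cite{MV} extended this theory to the kinetic-fluid model without local alignment. For \eqref{eq}, however, no known estimate gives compactness of $\rho u\otimes u$. To our knowledge, no global existence theorem for large data has been available in more than one dimension.

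For the Euler equations alone, weak solutions can be produced by the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS1,DLS2}. Chen, Vasseur and Yu \cite{CVY} obtained global isentropic flows satisfying the energy inequality for a dense set of data; see also \cite{BM}. For incompressible flows, every $L^2$ datum has recently been reached \cite{Inc}. Coupled systems were treated in \cite{CFK,DFM}, for regular data and without a small bound on the initial jump of the energy. There the additional unknowns solve well-posed equations once the Euler unknowns are given. This is not the case for \eqref{eq}.

\subsection{Main results}
The energy is $E=E_1(\rho,m)+E_2(n,q)$, where
\[
E_1(\rho,m):=\int\Big(\frac{|m|^2}{2\rho}+\rho\ln\frac{\rho}{\int\rho}\Big),\qquad
E_2(n,q):=\int\Big(\frac{|q|^2}{2n}+\frac{n^\gamma}{\gamma-1}\Big).
\]
As usual, $|m|^2/\rho$ is $0$ if $(\rho,m)=0$ and is $\infty$ if $\rho=0\ne m$. The dissipation is
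\[
D:=D_0(v)+\int\rho|u-v|^2,\qquad D_0(v):=\int\big(\mu|\nabla v|^2+(\mu+\lambda)|\nabla\cdot v|^2\big).
\]
We consider data with
\begin{equation}\label{data}
\rho_0,n_0\ge0,\quad \int\rho_0>0,\quad\int n_0>0,\quad \rho_0\in L^{5/3},\quad E_0:=E(0)<\infty .
\end{equation}
By a \emph{global weak solution} we mean $(\rho,m,n,v)$ with the following properties.
\begin{itemize}
\item $\rho,n\ge0$, $v\in L^2_{loc}([0,\infty);H^1)$, and $E$ is locally bounded in time.
\item $(\rho,m,n,q)$ is weakly continuous in time in $L^{5/3}\times L^{5/4}\times L^\gamma\times L^{2\gamma/(\gamma+1)}$ and satisfies \eqref{ini}.
\item \eqref{eq} holds in the sense of distributions, and the equation for $n$ also holds in the renormalized sense.
\end{itemize}

\begin{theorem}\label{thm1}
Let $\gamma>3/2$ and assume \eqref{data}. For every $\e>0$, problem \eqref{eq}--\eqref{ini} has a global weak solution such that
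\[
E(t)+\int_0^tD\,ds\le E_0+\e\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The main obstacle is the two-way coupling. Each step of convex integration changes $m$, and so changes the force on the gas. We do not know how a Lions--Feireisl solution responds to such a change, however small it is. For this reason we never perturb a solution of \eqref{eq}. Instead we solve the Euler equations for all relevant fields $v$ at once, by a map $v\mapsto(\rho,m)$ which is causal and continuous for the weak topology of $L^2(0,1;H^1)$. The gas then enters only through existence and compactness.

A second difficulty appears in the construction of this map. Convex integration needs continuous subsolutions, but mollification does not commute with the force $\rho v$. The commutator is only square integrable in time, so putting it into the Reynolds stress would destroy the bound on the energy. We use the fact that subsolutions of the \emph{isothermal} equations form a convex cone. A small fraction of the particles is split off, and the commutator is given to them as momentum. They form a new population, which is mollified at a finer scale and passes its own error to a third one, and so on. The sum of all the populations feels exactly the force $\rho(v-u)$.

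Our second result gives the energy inequality with no error. We use the following condition on the Euler data.
\begin{itemize}
\item[(S)] For some $c>0$ and $t_*\in(0,1]$, the isothermal Euler equations without drag have a weak solution on $[0,t_*]$ with data $(\rho_0,m_0)$, with $\rho\in L^\infty(0,t_*;L^{5/3})$, and with $E_1(t)\le E_1(0)-ct$.
\end{itemize}
It holds whenever the drag-free problem has a local, bounded, piecewise smooth entropy solution containing a shock of nonzero initial strength and area. The shock fronts of Majda \cite{Majda} are of this type.

\begin{theorem}\label{thm2}
Let $\gamma>3/2$ and assume \eqref{data} and {\rm(S)}. Suppose that $n_0$ and $q_0/n_0$ are Lipschitz and that $\inf n_0>0$. Then \eqref{eq}--\eqref{ini} has a global weak solution such that
\[
E(t)+\int_0^tD\,ds\le E_0\qquad\text{for all }t\ge0 .
\]
These data are dense among all data satisfying \eqref{data}, for the topology of $(\rho_0,m_0/\sqrt{\rho_0},n_0,q_0/\sqrt{n_0})$ in $L^{5/3}\times L^2\times L^\gamma\times L^2$.
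\end{theorem}

For smooth data of any size, the energy can be kept below its initial value.

\begin{corollary}\label{cor}
Let $\gamma>3/2$ and $\e\in(0,1)$. Every classical solution of \eqref{eq} on an interval $[0,T_1]$, with positive densities, extends to a global weak solution such that
\[
E(t)+(1-\e)\int_0^tD\,ds\le E_0\qquad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{remark}
1. We do not know whether $\e=0$ is possible in Theorem \ref{thm1} for all data. We also claim neither uniqueness nor a local form of the energy inequality.

2. The condition $\rho_0\in L^{5/3}$ is slightly stronger than finite energy. We propagate it by an auxiliary pressure $\nu\rho^{5/3}$, which is later realized by oscillations of the velocity. The kinetic energy $\frac32\nu\rho^{5/3}$ of these oscillations is exactly the potential energy of that pressure. The same balance lies behind the restriction $\gamma\le1+2/d$ in \cite{CVY}.

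3. Several ingredients are borrowed. The use of mollified dissipative solutions as subsolutions follows \cite{CVY}. Dissipating an energy defect by restarting from the mean state is used in \cite{FJL}. The oscillations in Section \ref{sec4} follow \cite{DLS1,DLS3,DS}. Causal convex integration appears, for stochastic equations, in \cite{BFH}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec2} collects facts on the viscous phase, some convexity inequalities, and a Galerkin scheme. In Section \ref{sec3} we construct subsolutions which depend continuously on $v$. In Section \ref{sec4} we turn them into exact solutions, using an oscillation lemma proved in Appendix \ref{app}. Section \ref{sec5} couples the two phases and proves the main results.

We use the following notation. An integral without limits is taken over $\T^3$, and $\|\cdot\|_p$ is the norm of $L^p(\T^3)$. We denote the identity matrix by $\I$, and set $M:=\int\rho_0$ and $e_0:=E_1(\rho_0,m_0)$. We often use the compact embeddings $H^1\subset L^5$ and $L^{5/4}\subset H^{-1}$.

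\section{Preliminaries}\label{sec2}

\subsection{The viscous phase}
Consider
\begin{equation}\label{ns}
\pa_tn+\nabla\cdot(nv)=0,\qquad \pa_t(nv)+\nabla\cdot(nv\otimes v)+\nabla n^\gamma+Lv=F .
\end{equation}
On the torus, $D_0(v)\ge\min\{\mu,2\mu+\lambda\}\|\nabla v\|_2^2$. The generalized Poincar\'e inequality then gives
\begin{equation}\label{poin}
\|v\|_{H^1}^2\le C\Big(D_0(v)+\int n|v|^2\Big),
\end{equation}
where $C$ depends on $\int n>0$ and on a bound for $\|n\|_\gamma$.

\begin{proposition}\label{LF}
Let $\gamma>3/2$ and $J=[t_0,t_1]$. Fix data at time $t_0$ with positive mass and finite energy $E_2$.

{\rm(i)} Let $0\le\rho\in L^\infty(J;L^{5/3})$ and $m\in L^\infty(J;L^{5/4})$ be given. Then \eqref{ns} with $F=m-\rho v$ has a renormalized weak solution such that, for all $t\in J$,
\begin{equation}\label{nse}
E_2(t)+\int_{t_0}^t\Big(D_0(v)+\int\rho|v|^2\Big)ds\le E_2(t_0)+\int_{t_0}^t\!\int m\cdot v\,ds .
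\end{equation}

{\rm(ii)} Let $(n_i,v_i)$ be renormalized weak solutions with these data and with forces $F_i\rightharpoonup F$ in $L^2(J;L^{5/4})$. Suppose that their energies are uniformly bounded and that $v_i\rightharpoonup v$ in $L^2(J;H^1)$. Then, along a subsequence, $(n_i,n_iv_i)(t)\rightharpoonup(n,nv)(t)$ for all $t$, and $(n,v)$ is a renormalized weak solution with force $F$.
\end{proposition}

These are the existence and compactness theorems of \cite{Lions,FNP}; see also \cite{Fei,NS}. A drag force with exactly this integrability is included in \cite{MV}. Apart from \eqref{nse}, the force enters the proofs only in the pressure estimate and in the identity for the effective viscous flux. There it is tested against $\nabla\Delta^{-1}(B(n)-\int B(n))$, with $B(n)$ bounded in $L^\infty(J;L^2)$. These test functions are bounded in $L^\infty(J;L^5)$, and in the flux identity they converge strongly in that space. A bound on $F$ in $L^2(J;L^{5/4})$ is therefore enough.

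The next lemma shows that the viscous dissipation cannot concentrate at $t=0$.

\begin{lemma}\label{mod}
There is a continuous nondecreasing function $\omega$ on $[0,1]$ with $\omega(0)=0$, depending only on the data, with the following property. Let $(n,v)$ solve \eqref{ns} on $[0,t_1]\subset[0,1]$ with data $(n_0,q_0)$ and $F=m-\rho v$, and let it satisfy \eqref{nse} with $t_0=0$. If $\int\rho=M$ and $E\le E_0+2$ on $[0,t_1]$, then
\[
\int_0^t\|v\|_{H^1}^2\,ds\le\omega(t)\qquad\text{for }t\le t_1 .
\]
If $n_0$ and $q_0/n_0$ are Lipschitz and $\inf n_0>0$, we may take $\omega(t)=\Lambda t$.
\end{lemma}

\begin{proof}
Put $Y:=D_0(v)+\frac12\int\rho|v|^2$. By \eqref{nse},
\[
E_2(t)+\int_0^tY\,ds\le E_2(0)+(E_0+2)t .
\]
Let $P(n)=n^\gamma/(\gamma-1)$. For Lipschitz functions $\psi$ and $\zeta>0$, convexity gives
\[
E_2(t)\ge\ell(t):=\int\Big(q\cdot\psi-\tfrac12n|\psi|^2+P(\zeta)+P'(\zeta)(n-\zeta)\Big).
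\]
Since $\|F\|_1\le C(1+Y^{1/2})$, the equations imply $\ell(t)\ge\ell(0)-C_{\psi,\zeta}\int_0^t(1+Y^{1/2})\,ds$. Hence
\[
\frac12\int_0^tY\,ds\le\inf_{\psi,\zeta}\big(E_2(0)-\ell(0)+C'_{\psi,\zeta}\,t\big).
\]
The right side is concave and nondecreasing in $t$. It tends to $0$ with $t$, because $\sup_{\psi,\zeta}\ell(0)=E_2(0)$. For Lipschitz data the supremum is attained at $\psi=q_0/n_0$, $\zeta=n_0$. We conclude by \eqref{poin}.
\end{proof}

\subsection{States and energies}
For a triple $U=(\rho,m,T)$ with $\rho\ge0$ and $T$ symmetric, set
\[
R(U):=T-\frac{m\otimes m}{\rho}-\rho\I,\qquad K(U):=\frac12\int\tr(T-\rho\I).
\]
We call $U$ a \emph{state} if $R(U)\ge0$. Since the pressure is linear, the states form a convex cone. For states $U,U'$ we have
\[
R(U+U')=R(U)+R(U')+\frac{\rho\rho'}{\rho+\rho'}(u-u')\otimes(u-u'),
\]
where $u=m/\rho$ and $u'=m'/\rho'$. Therefore
\begin{equation}\label{add}
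R(U+U')\ge R(U),\qquad \tr R(U+U')\le\tr R(U)+2\tr T'+2\min\{\rho,\rho'\}|u|^2 .
\end{equation}

Given $\nu\in(0,1]$ and $t\in[0,2]$, define
\[
\ms(\rho):=\int\rho\ln\frac\rho{\int\rho},\qquad \mn(\rho):=\frac{\int\rho^{5/3}}{(\int\rho)^{2/3}},\qquad
\Phi(\rho,m):=E_1(\rho,m)+\frac32\nu e^{-2t}\mn(\rho).
\]
These functionals and $E_1$ are nonnegative, convex and homogeneous of degree one. They are thus subadditive, and they do not increase under convolution with a probability kernel. By H\"older's inequality and $\ln s\le\frac32s^{2/3}$,
\begin{equation}\label{basic}
\|\rho\|_{5/3}\le\mn(\rho),\qquad \ms(\rho)\le\tfrac32\mn(\rho),\qquad \|m\|_{5/4}^2\le\mn(\rho)\int\frac{|m|^2}\rho\le C_\nu\Phi(\rho,m)^2 .
\end{equation}

\begin{lemma}\label{pert}
If $\sigma>0$, $0<\vartheta\le1$ and $|f_1|\le\vartheta\sigma/2$, then
\[
\Phi(\sigma+f_1,j+f_2)\le(1+C_\nu\vartheta)\Phi(\sigma,j)+\frac2\vartheta\int\frac{|f_2|^2}\sigma .
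\]
\end{lemma}

\begin{proof}
Write the pair as $(1-\vartheta)(\sigma,j)+(\vartheta\sigma+f_1,\vartheta j+f_2)$. The second density lies between $\vartheta\sigma/2$ and $3\vartheta\sigma/2$. The claim follows from subadditivity and \eqref{basic}.
\end{proof}

\subsection{A Galerkin scheme with sources}
Let $X_k$ be the space of vector-valued trigonometric polynomials of degree at most $k$ in each variable. Let $\Pi_k$ be the $L^2$ projection onto $X_k$. For $\kappa\in\{0,1\}$ and $\theta\in[0,1]$, we look for $r>0$ and $z(t)\in X_k$ solving
\begin{equation}\label{gal}
\begin{aligned}
&\pa_tr+\nabla\cdot(rz)=\sigma-\theta r,\\
&\Pi_k\big[\pa_t(rz)+\nabla\cdot\Theta-\kappa r(v-z)+\theta rz-j\big]=0,\\
&\Theta:=rz\otimes z+\Big(r+\nu e^{-2t}\big(\textstyle\int r\big)^{-2/3}r^{5/3}\Big)\I .
\end{aligned}
\end{equation}
The triple $(r,rz,\Theta)$ is a state, and $K(r,rz,\Theta)+\ms(r)=\Phi(r,rz)$.

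\begin{lemma}\label{lgal}
Let $J=[t_0,t_1]\subset[0,2]$, $v\in L^2(J;H^1)$ and $j\in L^2(J;L^2)$. Let $\sigma\ge0$ be continuous together with $\nabla\sigma$, and suppose $\int_J\Phi(\sigma,j)\,dt<\infty$. For smooth $r(t_0)>0$ and $z(t_0)\in X_k$, system \eqref{gal} has a unique solution on $J$, and
\begin{equation}\label{gale}
\frac d{dt}\Phi(r,rz)+\kappa\Big(2K(r,rz,\Theta)-\int rz\cdot v\Big)\le\Phi(\sigma,j).
\end{equation}
Moreover,
\begin{equation}\label{galb}
\sup_J\Phi(r,rz)\le C\Big(\Phi(r,rz)(t_0)+\int_J\Phi(\sigma,j)\,dt\Big),
\end{equation}
where $C$ depends only on $\nu$ and on a bound for $\|v\|_{L^2H^1}$.

If $(\sigma_i,\nabla\sigma_i)\to(\sigma,\nabla\sigma)$ uniformly, $j_i\rightharpoonup j$, $v_i\rightharpoonup v$, and $\int_J\Phi(\sigma_i,j_i)\,dt$ is bounded, then $(r_i,z_i)\to(r,z)$ uniformly.
\end{lemma}

\begin{proof}
For given $z$, the first equation is solved by characteristics. Its solution is positive and $C^1$ in $x$, and it is locally Lipschitz in $z$ for the uniform norms. The second equation is then a finite-dimensional integral equation with a positive definite mass matrix. Local existence and uniqueness follow by contraction.

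Let $p$ be the pressure in $\Theta$. Testing with $z$, we get
\[
\frac d{dt}\int\frac{r|z|^2}2=\int p\,\nabla\cdot z+\kappa\int rz\cdot(v-z)-\theta\int\frac{r|z|^2}2+\int\Big(j\cdot z-\frac{\sigma|z|^2}2\Big).
\]
The last integral is at most $\int|j|^2/(2\sigma)$. Now let $\Psi:=\ms+\frac32\nu e^{-2t}\mn$. Its derivative at $r$ in the direction $-\nabla\cdot(rz)$ is $-\int p\,\nabla\cdot z$. In the direction $-\theta r$ it is $-\theta\Psi(r)\le0$. In the direction $\sigma$ it is at most $\Psi(\sigma)$, by subadditivity. The explicit dependence on time contributes $-3\nu e^{-2t}\mn(r)$. Since $2K=\int r|z|^2+3\nu e^{-2t}\mn(r)$, we obtain \eqref{gale}. By \eqref{basic}, $|\int rz\cdot v|\le C_\nu\|v\|_{H^1}\Phi(r,rz)$, and Gronwall's lemma gives \eqref{galb}.

Thus $\|r\|_{5/3}$ is bounded above, while $\int r$ is bounded below. A nonzero element of $X_k$ vanishes only on a null set. By weak compactness, it follows that $\int r|z|^2\ge c_k\|z\|_{C^1}^2$. Hence $z$, $r$, $1/r$ and $\nabla r$ stay bounded, and the solution exists on all of $J$.

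For the last assertion, the same bounds show that $z_i$ is bounded in $H^1(J;X_k)$ and that $r_i$ is uniformly Lipschitz. Every uniform limit solves \eqref{gal}, because $v$ and $j$ enter linearly. Uniqueness gives convergence of the whole sequence.
\end{proof}

\section{Subsolutions depending continuously on the viscous velocity}\label{sec3}

With $\omega$ from Lemma \ref{mod}, let
\[
\mk:=\Big\{v\in L^2(0,1;H^1):\int_0^t\|v\|_{H^1}^2\,ds\le\omega(t)\text{ for all }t\in[0,1]\Big\}.
\]
We give $\mk$ the weak topology, for which it is compact and metrizable. A function of $(v,t,x)$ is \emph{causal} if, for each $t$, its restriction to $(0,t)$ depends only on $v|_{(0,t)}$. It is \emph{regular} if it is causal and continuous on $\mk\times(0,1]\times\T^3$. All cutoffs and parameters below are chosen independently of $v$.

For a time-dependent state $U$, define
\[
H_U(t):=K(U(t))+\ms(\rho(t))+\int_0^t\Big(2K(U)-\int m\cdot v\Big)ds .
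\]
This quantity is subadditive in $U$. If $R(U)=0$, it is the left side of the energy balance for the Euler phase.

\subsection{The initial layer}
A \emph{free subsolution} is a state $U$ on $[0,2]$ which solves
\[
\pa_t\rho+\nabla\cdot m=0,\qquad\pa_tm+\nabla\cdot T=0,
\]
with $(\rho,m)$ weakly continuous and equal to $(\rho_0,m_0)$ at $t=0$. Here $T(t)$ is allowed to be a measure. We say that $U$ has \emph{bounds} $(A,\beta)$ if $\beta$ is continuous and nonincreasing, and
\[
\mn(\rho)\le A,\qquad K(U)+\ms(\rho)\le e_0+\beta(t)\qquad\text{for a.e. }t.
\]

\begin{lemma}\label{free}
For each $\e>0$ there is a free subsolution with bounds $(A,\e)$, for some $A<\infty$. Under {\rm(S)}, there is one with $\beta(t)=-\frac c2\min\{t,t_*\}$.
\end{lemma}

\begin{proof}
Choose $\nu$ with $\frac32\nu\mn(\rho_0)\le\e$. Solve \eqref{gal} with $\kappa=\theta=0$ and $\sigma=0$, $j=0$. As data take smooth $r_k>0$ and $z_k\in X_k$ such that $r_k\to\rho_0$ in $L^{5/3}$ and $\sqrt{r_k}\,z_k\to m_0/\sqrt{\rho_0}$ in $L^2$. By \eqref{gale}, $K+\ms\le e_0+\e+o(1)$, and $\mn$ is bounded.

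Along a subsequence, $(r,rz)$ converges weakly, uniformly in time, and $\Theta$ converges weakly-$*$ as a measure. The equations are linear. The condition $R\ge0$ and the bounds pass to the limit by convexity.

Under (S), use the given solution on $[0,t_*]$. Continue it by the first part, with $\e=ct_*/2$.
\end{proof}

\begin{lemma}\label{layer}
Suppose that a free subsolution with bounds $(A,\beta)$ exists, and let $\delta>0$. Then there is a smooth state $\wt U$ on $(0,1]\times\T^3$ with $\wt\rho>0$ and $\int\wt\rho=M$, such that $(\wt\rho,\wt m)\rightharpoonup(\rho_0,m_0)$ as $t\to0$, and
\begin{gather*}
\mn(\wt\rho)\le A,\qquad K(\wt U)+\ms(\wt\rho)\le e_0+\beta(t)+\delta t,\\
\pa_t\wt\rho+\nabla\cdot\wt m=f_1,\qquad\pa_t\wt m+\nabla\cdot\wt T=f_2,\qquad|f_1|+|f_2|\le\delta\wt\rho .
\end{gather*}
\end{lemma}

\begin{proof}
We first average over accelerated frames. Let $\varphi(t)=\delta_0t^2$, let $G$ be a standard Gaussian vector in $\R^3$, and write $g^G(t,x)=g(t,x-\varphi(t)G)$. Set
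\begin{align*}
\hat\rho&:=\mathbb E\,\rho^G,\qquad \hat m:=\mathbb E\,(m^G+\varphi'G\rho^G),\\
\hat T&:=\mathbb E\big(T^G+\varphi'(G\otimes m^G+m^G\otimes G)+\varphi'^2G\otimes G\,\rho^G\big)+\varphi\varphi''\hat\rho\,\I .
\end{align*}
For fixed $G$, the triple under the expectation is a state. It solves the free equations with the force $\varphi''G\rho^G$. Gaussian integration by parts gives $\mathbb E(G\rho^G)=-\varphi\nabla\hat\rho$. Hence $\hat U$ is a free subsolution, with
\[
K(\hat U)=K(U)+\tfrac32M(\varphi'^2+\varphi\varphi'')=K(U)+9M\delta_0^2t^2 .
\]
The functionals $\ms$ and $\mn$ do not increase. On compact subintervals of $(0,2]$, the density $\hat\rho$ is bounded below, and $\hat T$, $\pa_t\hat\rho$, $\pa_t\hat m$ are bounded with all their spatial derivatives.

Next we average in time. Let $\zeta\in C_c^\infty(0,1)$ be a probability density, and put
\[
\wt U(t):=\int_0^1\hat U(t+s\ell(t))\zeta(s)\,ds,
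\]
where $\ell$ is smooth on $(0,1]$, $\ell(0^+)=0$ and $0<\ell'\le1$. Then $\wt U$ is a smooth state. It obeys the stated bounds if $36M\delta_0^2\le\delta$, and
\[
(f_1,f_2)=\ell'(t)\int_0^1s\,\pa_t(\hat\rho,\hat m)(t+s\ell(t))\,\zeta(s)\,ds .
\]
Only times in $[t,2t]$ occur here. So $|f_1|+|f_2|\le\delta\wt\rho$ as soon as $\ell'$ lies below a certain positive continuous function on $(0,1]$. We choose such an $\ell$.
\end{proof}

\subsection{Absorption of a source}
Fix $\nu$. A \emph{source} is a causal pair $(\sigma,j)$ such that:
\begin{itemize}
\item $\sigma>0$, and $\sigma$ and $\nabla\sigma$ are regular;
\item for each $t_0>0$, the map $v\mapsto j$ is continuous from $\mk$ to $L^2(t_0,1;H^1)$ with its weak topology;
\item $\sup_v\int_0^t\Phi(\sigma,j)\,ds$ is finite and tends to $0$ as $t\to0$.
\end{itemize}
We put $[\sigma,j]:=\sup_v\int_0^1\Phi(\sigma,j)\,ds$. The next lemma is the key step.

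\begin{lemma}\label{absorb}
Let $(\sigma,j)$ be a source and $\delta>0$. There exist a regular state $U$, vanishing near $t=0$, and a source $(\sigma',j')$ with $[\sigma',j']\le\delta$, such that for all $v\in\mk$ and $t\in(0,1]$,
\begin{gather}
\pa_t\rho+\nabla\cdot m=\sigma-\sigma',\qquad\pa_tm+\nabla\cdot T=\rho v-m+j-j',\label{ab1}\\
H_U(t)+\int_0^t\Phi(\sigma',j')\,ds\le\int_0^t\Phi(\sigma,j)\,ds+\delta t,\label{ab2}\\
K(U)+\mn(\rho)\le C_*\big([\sigma,j]+\delta\big).\label{ab3}
\end{gather}
The constant $C_*$ depends only on $\nu$ and $\omega(1)$.
\end{lemma}

\begin{proof}
Choose $t_0\in(0,1/3)$ with $\sup_v\int_0^{3t_0}\Phi(\sigma,j)\,ds\le\delta/2$. Let $\chi$ be a smooth cutoff in time which rises from $0$ to $1$ on $[t_0,2t_0]$. Let $\chi_1$ be one which rises from $0$ to $1$ on $[2t_0,3t_0]$.

We use three parameters $\theta$, $k$ and $\alpha\le\min\{1,\delta\}$, chosen in this order. Below, $C$ does not depend on them or on $v$. We write $o(1)$ for a quantity which, for fixed $\theta$, can be made small uniformly in $v$ by taking $k$ large and then $\alpha$ small.

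Put $(\sigma^\flat,j^\flat):=(1-\theta)\chi_1(\sigma,j)$. Solve \eqref{gal} on $[t_0,1]$ with $\kappa=1$, source $(\sigma^\flat,j^\flat)$, and data $r=\alpha$, $z=0$. By Lemma \ref{lgal}, the solution is causal and continuous in $(v,t,x)$, and
\begin{equation}\label{rb}
\Phi(r,rz)\le C([\sigma,j]+\alpha)\ \text{ on }[t_0,1],\qquad\Phi(r,rz)\le C\alpha\ \text{ on }[t_0,2t_0].
\end{equation}

Let a bar denote convolution with the Fej\'er kernel $F_k\ge0$ of degree $k$ in each variable. Define
\[
U:=\chi\,(\bar r,\ov{rz},\bar\Theta).
\]
This is a regular state, and \eqref{ab3} follows from \eqref{rb}. Convolution with $F_k$ maps into $X_k$, so the convolved equations \eqref{gal} hold without the projection. Therefore \eqref{ab1} holds with
\[
(\sigma',j'):=(y\sigma+f_1,\;yj+f_2)+(\theta\rho,\;\theta m-g).
\]
Here $y:=1-(1-\theta)\chi_1\ge\theta$, and
\[
f_1:=\sigma^\flat-\ov{\sigma^\flat}-\chi'\bar r,\qquad f_2:=j^\flat-\ov{j^\flat}-\chi'\,\ov{rz},\qquad g:=\chi\,(\ov{rv}-\bar rv).
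\]
For $t\le t_0$ we have $U=0$ and $(\sigma',j')=(\sigma,j)$, so \eqref{ab2} is trivial there. We now consider $t\ge t_0$.

\smallskip\noindent$\diamond$ \emph{Estimate of the first part of the new source.}
On $[t_0,1]$, the function $\sigma$ is bounded below, $\nabla\sigma$ is bounded, and $j$ is bounded in $L^2H^1$, all uniformly in $v$. Together with \eqref{rb}, this shows that $f_1=o(1)$ in $L^\infty$ and $f_2=o(1)$ in $L^2_{t,x}$. In particular we may assume $|f_1|\le\theta^2\sigma/2$, so that $\sigma'>0$. Lemma \ref{pert} with $\vartheta=\theta$ gives
\[
\int_{t_0}^t\Phi(y\sigma+f_1,yj+f_2)\,ds\le\int_{t_0}^ty\,\Phi(\sigma,j)\,ds+C\theta+o(1).
\]

\noindent$\diamond$ \emph{Estimate of the second part.}
Interpolation between $L^2$ and $L^6$ gives
\begin{equation}\label{transl}
\|v(\cdot-x')-v\|_5\le C|x'|^{1/10}\|v\|_{H^1}.
\end{equation}
We have $g(x)=\chi\int F_k(x')\,r(x-x')\,(v(x-x')-v(x))\,dx'$. The Cauchy--Schwarz and H\"older inequalities then yield
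\[
\int\frac{|g|^2}\rho\le\|r\|_{5/3}\int F_k(x')\|v(\cdot-x')-v\|_5^2\,dx'\le C\|v\|_{H^1}^2\int F_k(x')|x'|^{1/5}dx' .
\]
The last integral tends to $0$ as $k\to\infty$. Hence
\[
\int_{t_0}^1\Phi(\theta\rho,\theta m-g)\,ds\le\int_{t_0}^1\Big(2\theta\,\Phi(\rho,m)+\frac1\theta\int\frac{|g|^2}\rho\Big)ds\le C\theta+o(1).
\]

\noindent$\diamond$ \emph{Estimate of $H_U$.}
By \eqref{basic} and \eqref{transl}, the difference $\int(\ov{rz}-rz)\cdot v=\int rz\cdot(\bar v-v)$ is $o(1)$ in $L^1(t_0,1)$. Convolution preserves $K$ and does not increase $\ms$. Multiplying \eqref{gale} by $\chi$ and using \eqref{rb}, we find
\[
H_U(t)\le\int_{t_0}^t\big(\chi'\,\Phi(r,rz)+\Phi(\sigma^\flat,j^\flat)\big)ds+o(1)\le\int_{t_0}^t(1-y)\,\Phi(\sigma,j)\,ds+o(1).
\]

We add the three estimates. The total error is $C\theta+o(1)$, and we make it smaller than $\delta t_0/2$. This proves \eqref{ab2}. Since $y=\theta$ for $t\ge3t_0$, we also get $[\sigma',j']\le\delta/2+C\theta+o(1)\le\delta$. The continuity properties of $(\sigma',j')$ follow from its formula, because every barred function is a trigonometric polynomial in $x$.
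\end{proof}

\subsection{The sum of the populations}

\begin{proposition}\label{sub}
Suppose that a free subsolution with bounds $(A,\beta)$ exists. Let $\tau\in(0,\frac12]$, $\delta\in(0,1]$ and $a(t):=e^{-t/\tau}$. There are regular states $U^l$, $l\ge0$, with the following properties.

{\rm(i)} $U^0$ does not depend on $v$, has positive density, and attains $(\rho_0,m_0)$ weakly at $t=0$. Each $U^l$ with $l\ge1$ vanishes near $t=0$.

{\rm(ii)} $\sum_l\sup_{v,t}\big(K(U^l)+\mn(\rho^l)\big)<\infty$.

{\rm(iii)} For every $v\in\mk$, the sum $U=\sum_lU^l$ solves
\begin{equation}\label{lin}
\pa_t\rho+\nabla\cdot m=0,\qquad\pa_tm+\nabla\cdot T=\rho v-m,
\end{equation}
and satisfies
\begin{equation}\label{Hb}
H_U(t)\le e_0+a(t)\beta(t)+\frac1\tau\int_0^ta\beta\,ds+C_1\tau\int_0^ta\,(1+\|v\|_{H^1}^2)\,ds+\delta t .
\end{equation}
The constant $C_1$ depends only on $A$, $e_0$ and $\beta(0)$.
\end{proposition}

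\begin{proof}
Take $\nu:=\tau^2$. Let $\wt U$ be given by Lemma \ref{layer} with a small parameter $\delta_1\le\delta/2$, and put $U^0:=a\wt U$. Then
\[
\pa_t\rho^0+\nabla\cdot m^0=-\sigma_1,\qquad\pa_tm^0+\nabla\cdot T^0=\rho^0v-m^0-j_1,
\]
where $(\sigma_1,j_1):=a\,(\sigma_*-f_1,\,j_*-f_2)$ and
\[
\sigma_*:=\frac{\wt\rho}\tau,\qquad j_*:=\frac{\wt\rho}\tau\big(\wt u+\tau(v-\wt u)\big),\qquad\wt u:=\frac{\wt m}{\wt\rho}.
\]
Let $\wt E:=K(\wt U)+\ms(\wt\rho)$ and $\Delta:=\frac12\int\tr R(\wt U)\ge0$. Expanding the square in $\Phi(\sigma_*,j_*)$ gives
\[
\Phi(\sigma_*,j_*)+2K(\wt U)-\int\wt m\cdot v=\frac{\wt E}\tau-\Big(\frac1\tau-2\Big)\Delta+\frac{3\nu e^{-2t}}{2\tau}\mn(\wt\rho)+\frac\tau2\int\wt\rho\,|v-\wt u|^2 .
\]
Since $\int\wt\rho\,|v-\wt u|^2\le2A\|v\|_5^2+4\wt E$, the right side is at most $\wt E/\tau+C\tau(1+\|v\|_{H^1}^2)$.

Now apply Lemma \ref{pert} with $\vartheta=2\delta_1\tau$. For $\delta_1$ small enough, depending on $\tau$, it gives
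\[
\Phi(\sigma_1,j_1)\le a\,\Phi(\sigma_*,j_*)+a\tau(1+\|v\|_{H^1}^2).
\]
In particular $(\sigma_1,j_1)$ is a source, because $\omega(0^+)=0$. Moreover,
\begin{equation}\label{H0}
H_{U^0}(t)+\int_0^t\Phi(\sigma_1,j_1)\,ds\le a(t)\wt E(t)+\frac1\tau\int_0^ta\wt E\,ds+C_1\tau\int_0^ta\,(1+\|v\|_{H^1}^2)\,ds .
\end{equation}

For $l\ge1$, apply Lemma \ref{absorb} to $(\sigma_l,j_l)$ with the parameter $2^{-l-1}\delta$. This defines $U^l$ and $(\sigma_{l+1},j_{l+1})$, and \eqref{ab3} gives (ii). By \eqref{basic}, the series converges in $L^{5/3}\times L^{5/4}\times L^1$, uniformly in $v$ and $t$. The sources telescope, and $(\sigma_l,j_l)\to0$ in $L^1_{t,x}$. This proves \eqref{lin}.

Finally we add \eqref{H0} and the inequalities \eqref{ab2}. Since $a(t)+\tau^{-1}\int_0^ta\,ds=1$ and $\wt E\le e_0+\beta+\delta_1t$, we obtain \eqref{Hb}.
\end{proof}

\section{A solution operator for the Euler phase}\label{sec4}

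We now remove the defect $R(U)$, keeping causality and continuity in $v$. The basic oscillation is given by the next lemma, whose proof is in Appendix \ref{app}.

\begin{lemma}\label{wave}
Let $\rho>0$, $m$ and $b\ge0$ be regular, with $b=0$ for $t\le t_1$, where $t_1>0$. Let $\xi$ be a unit vector and $\delta>0$. Then there exist regular $w$ and $\Sigma=\Sigma^T$, vanishing for $t\le t_1$, such that
\begin{equation}\label{weq}
\nabla\cdot w=0,\qquad\pa_tw+\nabla\cdot\Sigma=-w .
\end{equation}
Moreover, for some $\chi\in C^\infty(\T^3;[0,1])$ with $|\{\chi\ne1\}|\le\delta$, and for all $v,t,x$,
\begin{gather*}
|w|\le\sqrt{2\rho}\,b+\delta,\qquad\|w\|_{H^{-1}}+\Big|\int\tr\Sigma\Big|\le\delta,\\
\Big|\frac{(m+w)\otimes(m+w)}\rho-\frac{m\otimes m}\rho-\Sigma-\chi^2b^2\,\xi\otimes\xi\Big|\le\delta .
\end{gather*}
\end{lemma}

Let $U$ be as in Proposition \ref{sub}, and write $U^{\le L}=\sum_{l\le L}U^l$. The sum $U$ need not be continuous, so the oscillations will be adapted to partial sums. A \emph{correction} is a regular triple $Z=(0,w,\Sigma)$ which vanishes near $t=0$, solves \eqref{weq}, and is such that $U^{\le L}+Z$ is a state for all large $L$. In that case $U+Z$ is a state which solves \eqref{lin}. We set
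\[
d(Z):=\sup_{v\in\mk}\int_0^1\!\!\int\tr R(U+Z)\,dt .
\]

\begin{lemma}\label{step}
Let $Z$ be a correction, let $u$ be the velocity of $U+Z$, and let $\delta>0$. There is a correction $Z'=Z+(0,w,\Sigma)$ with $d(Z')\le10\delta$ such that, for all $v$ and $t$,
\begin{equation}\label{small}
\|w\|_{H^{-1}}+\Big|\int\tr\Sigma\Big|\le\delta t,\qquad\Big|\int_0^1\!\!\int w\cdot u\,dt\Big|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Write $V=U+Z$ and $V^L=U^{\le L}+Z$. Let $T_V$ be the stress of $V$, and let $u^L$ be the velocity of $V^L$. Choose $t_1\in(0,\frac12)$ with $\sup_v\int_0^{2t_1}\!\int\tr T_V\,dt\le\delta$. On $J:=[t_1,1]$ we have $\rho^{\le L}\ge\rho^0\ge c_0>0$.

\smallskip\noindent$\diamond$ \emph{The tail.}
Write $(\rho',m',T')=U-U^{\le L}$. We claim that
\[
\epsilon_L:=\sup_v\int_J\int\big(\tr T'+\min\{\rho^{\le L},\rho'\}|u^L|^2\big)dt\to0\qquad\text{as }L\to\infty.
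\]
Indeed, $\rho'\le\tr T'\to0$ in $L^1$, uniformly in $v$. The second term is at most $\min\{1,\rho'/c_0\}\tr T_V$. The map $v\mapsto T_V$ is continuous from $\mk$ to $L^1(J\times\T^3)$, so its image is uniformly integrable. This proves the claim.

Fix $L_0$ so large that $V^{L_0}$ is a state and $\epsilon_{L_0}\le\delta$. By \eqref{add}, for every $L\ge L_0$,
\begin{equation}\label{RL}
R(V^L)\ge R(V^{L_0}),\qquad\int_J\int\tr\big(R(V^L)-R(V^{L_0})\big)dt\le2\delta .
\end{equation}

\noindent$\diamond$ \emph{The amplitudes.}
Put $\delta_1:=\delta t_1/24$. On $\mk\times J\times\T^3$, the matrix $R_*:=R(V^{L_0})+\delta_1\I$ ranges over a compact set of positive definite matrices. By Nash's lemma \cite{Nash} (see also \cite{DS}), there are finitely many unit vectors $\xi_i$ and continuous functions $\gamma_i\ge0$ such that
\[
R_*=\sum_i\gamma_i(R_*)^2\,\xi_i\otimes\xi_i .
\]
Let $0\le\zeta\le1$ be continuous, with $\zeta=0$ for $t\le t_1$ and $\zeta=1$ for $t\ge2t_1$. Define
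\[
b_i:=\zeta(t)\gamma_i(R_*),\qquad W:=\sum_i\big(\sqrt{2/c_0}\,\sup b_i+1\big).
\]
Only now do we fix $L\ge L_0$, with $(1+W^2)\epsilon_L\le\delta$.

\smallskip\noindent$\diamond$ \emph{The oscillations.}
Add $2\delta_1\zeta(2t)\I$ to the stress of $V^L$. Then apply Lemma \ref{wave} successively for each pair $(b_i,\xi_i)$, with the density $\rho^{\le L}$, the current momentum, and a small parameter $\delta_2\le c_0$. Call the result $\hat V=V^L+(0,w,\Sigma)$. On $J$,
\[
R(\hat V)=R(V^L)+2\delta_1\I-\sum_i\chi_i^2b_i^2\,\xi_i\otimes\xi_i+O(\delta_2).
\]
By \eqref{RL}, this is nonnegative for small $\delta_2$. For $t\le t_1$ we have only added a nonnegative stress. So $Z'$ is a correction.

For small $\delta_2$, \eqref{RL} also gives $\int_{2t_1}^1\!\int\tr R(\hat V)\,dt\le4\delta$. Since $|w|\le W\rho^{\le L}$, inequality \eqref{add} shows that restoring the tail adds at most $4(1+W^2)\epsilon_L\le4\delta$.

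The first bound in \eqref{small} holds for small $\delta_2$, because $(w,\Sigma)=0$ for $t\le t_1/2$. It implies that the interval $(0,2t_1)$ contributes at most $2\delta$ to $d(Z')$. Thus $d(Z')\le10\delta$.

Finally, as $\delta_2\to0$, the field $w$ stays bounded in $L^\infty$ and tends to $0$ in $H^{-1}$, uniformly in $v$ and $t$. As $v$ ranges over $\mk$, the velocity $u$ ranges over a compact subset of $L^1(J\times\T^3)$. This gives the second bound in \eqref{small}.
\end{proof}

\begin{proposition}\label{op}
Under the assumptions of Proposition \ref{sub}, there is a causal continuous map
\[
\mk\ni v\longmapsto(\rho[v],m[v])\in L^\infty(0,1;L^{5/3})\times C([0,1];H^{-1})
\]
with the following properties. For each $v$, the pair $(\rho[v],m[v])$ is a weak solution of the first two equations of \eqref{eq}, with data $(\rho_0,m_0)$. For all $t\in[0,1]$, the quantity
\begin{equation}\label{Ee}
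E_1(t)+\int_0^t\!\!\int\Big(\frac{|m|^2}\rho-m\cdot v\Big)ds
\end{equation}
is bounded by the right side of \eqref{Hb}. The momenta $m[v]$ are bounded in $L^\infty(0,1;L^{5/4})$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{sub} with $\delta/2$ in place of $\delta$. Starting from $Z_0=0$, use Lemma \ref{step} with $\delta_i=4^{-i}\delta'$ to pass from $Z_i$ to $Z_{i+1}$. Write $U+Z_i=(\rho,m_i,T_i)$ and $\|f\|_\rho^2=\int_0^1\!\int|f|^2/\rho\,dt$. By \eqref{small},
\[
\|m_{i+1}\|_\rho^2\le\int_0^1\!\!\int\tr(T_{i+1}-\rho\I)\,dt\le\|m_i\|_\rho^2+d(Z_i)+\delta_i .
\]
Therefore, for $i\ge1$,
\[
\|m_{i+1}-m_i\|_\rho^2=\|m_{i+1}\|_\rho^2-\|m_i\|_\rho^2-2\int_0^1\!\!\int(m_{i+1}-m_i)\cdot\frac{m_i}\rho\,dt\le10\delta_{i-1}+3\delta_i .
\]
So $m_i/\sqrt\rho$ converges in $L^2_{t,x}$, say to $m[v]/\sqrt\rho$. Since $d(Z_i)\to0$,
\[
T_i\to\frac{m[v]\otimes m[v]}\rho+\rho\I\qquad\text{in }L^1_{t,x}.
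\]
Passing to the limit in \eqref{lin}, we obtain the Euler equations with drag, with $\rho[v]:=\rho$.

By \eqref{small}, $m_i$ also converges in $C([0,1];H^{-1})$, uniformly in $v$. Together with (i) and (ii) of Proposition \ref{sub}, this gives the initial condition, causality, and continuity in $v$.

Again by \eqref{small}, for a.e.\ $t$ the quantity \eqref{Ee} exceeds $H_U(t)$ by at most $C(1+\omega(1)^{1/2})\delta't$. This is at most $\delta t/2$ for small $\delta'$. In the same way, the kinetic energy is bounded uniformly in $v$ for a.e.\ $t$, and \eqref{basic} gives the bound in $L^{5/4}$. These bounds extend to every $t$ by weak continuity and lower semicontinuity.
\end{proof}

\section{Global existence}\label{sec5}

\subsection{Coupling the two phases}

\begin{proposition}\label{couple}
Let $v\mapsto(\rho[v],m[v])$ be a map as in Proposition \ref{op}. Suppose that \eqref{Ee} is at most $e_0+\Gamma(t)$ for all $v\in\mk$ and $t\in[0,1]$, where $\Gamma\le1$. Then \eqref{eq}--\eqref{ini} has a weak solution on $[0,1]$ such that
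\[
E(t)+\int_0^tD\,ds\le E_0+\Gamma(t)\qquad\text{for all }t\in[0,1].
\]
\end{proposition}

\begin{proof}
The set $\{m[v]:v\in\mk\}$ is compact in $C([0,1];H^{-1})$, hence equicontinuous. Let $h>0$, with $1/h$ an integer, be so small that
\begin{equation}\label{equi}
\omega(1)^{1/2}\,\|m[v](s+h)-m[v](s)\|_{H^{-1}}\le1\qquad\text{for all }v\in\mk,\ s\in[0,1-h].
\end{equation}
We first solve a system in which the particles feel the gas with delay $h$.

Suppose that $(n,v)$ has been constructed on $[0,ih]$, with $\int_0^t\|v\|_{H^1}^2ds\le\omega(t)$ there. Put $\wt v(t):=v(t-h)$ for $h<t\le(i+1)h$, and $\wt v:=0$ at all other times. Then $\wt v\in\mk$. By causality, $(\rho,m):=(\rho[\wt v],m[\wt v])$ agrees on $[0,ih]$ with the pair used in the previous steps. Use Proposition \ref{LF}(i) to continue $(n,v)$ to $[0,(i+1)h]$ with the force $m-\rho v$.

Let $t\le(i+1)h$. By \eqref{equi},
\[
\int_0^t\!\!\int m\cdot\wt v\,ds\le\int_0^{(t-h)_+}\!\!\int m\cdot v\,ds+1 .
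\]
We add \eqref{nse} to the bound for \eqref{Ee}, and use $2|m\cdot v|\le|m|^2/\rho+\rho|v|^2$. This gives $E(t)\le E_0+2$. Lemma \ref{mod} now yields $\int_0^t\|v\|_{H^1}^2ds\le\omega(t)$ on $[0,(i+1)h]$, which closes the induction.

We have obtained $(n_h,v_h)$ on $[0,1]$, with $v_h,\wt v_h\in\mk$. Along a sequence $h\to0$, both $v_h$ and $\wt v_h$ converge weakly to the same $v\in\mk$. By continuity,
\[
\rho[\wt v_h]\to\rho[v]\ \text{ in }L^\infty(0,1;L^{5/3}),\qquad m[\wt v_h]\to m[v]\ \text{ in }C([0,1];H^{-1}).
\]
Hence the forces converge weakly in $L^2(0,1;L^{5/4})$ to $m[v]-\rho[v]v$. By Proposition \ref{LF}(ii), the limit $(n,v)$ solves \eqref{ns} with this force. Since $(\rho[v],m[v])$ solves the Euler equations with this same $v$, we have a weak solution of \eqref{eq}.

In \eqref{nse} the right side converges and the left side is lower semicontinuous. So \eqref{nse} holds for the limit. Adding the bound for \eqref{Ee} gives the energy inequality.
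\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\e\le1$. By Lemma \ref{free}, there is a free subsolution with bounds $(A,\e/2)$. Choose $\tau$ with $C_1\tau(1+\omega(1))\le\e/4$, and take $\delta=\e/4$. Then the right side of \eqref{Hb} is at most $e_0+\e$. Propositions \ref{op} and \ref{couple} give a solution on $[0,1]$ with $E(t)+\int_0^tD\,ds\le E_0+\e$.

Its value at $t=1$ again satisfies \eqref{data}. We apply this result successively on the intervals $[i,i+1]$, $i\ge0$, with $2^{-i-1}\e$ in place of $\e$. Weak continuity in time allows us to join the pieces into a global weak solution with the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\omega(t)=\Lambda t$ and $\beta(t)=-\frac c2\min\{t,t_*\}$. Let $\tau\le\min\{t_*,\frac12\}$, and put $I(t):=\int_0^ta\,ds$. Integration by parts gives
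\[
a(t)\beta(t)+\frac1\tau\int_0^ta\beta\,ds=-\frac c2\,I(\min\{t,t_*\})\le-\frac c4\,I(t).
\]
Since $a$ is decreasing, it also gives $\int_0^ta\|v\|_{H^1}^2ds\le\Lambda I(t)$ for $v\in\mk$. Choose $\tau$ with $C_1\tau(1+\Lambda)\le c/16$. Then choose $\delta$ with $\delta t\le cI(t)/16$ on $[0,1]$.

The right side of \eqref{Hb} is now at most $e_0-cI(t)/8$. We thus obtain a solution on $[0,1]$ with
\[
E(t)+\int_0^tD\,ds\le E_0-\frac c8\,I(t).
\]
We continue it by Theorem \ref{thm1} with $\e=cI(1)/8$. This proves the first assertion.

For the density statement, start from smooth data with positive densities. Let $d>0$ be small. Modify the Euler data smoothly in the slab $|x_1|<2d$, keeping uniform bounds, so that they are constant in $|x_1|<d$. By finite speed of propagation, the classical drag-free solution with these data stays constant in $|x_1|<3d/4$ for a short time.

Now double the initial density in $|x_1|<d/2$, keeping the velocity. This creates two planar Riemann problems, each solved by a rarefaction wave and a nontrivial shock. For a short time these solutions can be inserted into the classical one. The shocks dissipate energy at a constant positive rate, so (S) holds. As $d\to0$, the modified data converge to the original ones.
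\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On $[0,T_1]$ we have $E(t)+\int_0^tD\,ds=E_0$. If $\int_0^{T_1}D\,ds>0$, we apply Theorem \ref{thm1} at time $T_1$ with the constant $\e\int_0^{T_1}D\,ds$.

Otherwise $u=v$ depends only on time. Integrating the second equation of \eqref{eq} over $\T^3$ shows that it is constant, and then $\nabla\rho=\nabla n=0$. So the solution is a constant state, which is global.
\end{proof}

\appendix
\section{Proof of Lemma \ref{wave}}\label{app}

Let $u=m/\rho$ and $\delta_1>0$. On $\mk\times[t_1,1]\times\T^3$, the functions $\rho$, $1/\rho$, $u$ and $b$ are bounded and uniformly continuous. Divide $\T^3$ into equal cubes so small that $|u-u_*|\le\delta_1$, where $u_*(v,t)$ is the value of $u$ at the centre of the cube. Choose $\chi$ as in the statement, vanishing near the faces of the cubes.

Mollify $\sqrt\rho\,b$ and $b$ in $(t,x)$, using only past times, with uniform errors at most $\delta_1$. Multiply the results by $\chi$, and call the products $b_1$ and $b_2$. They vanish for $t\le t_1$, and they are regular together with all their derivatives in $(t,x)$.

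Fix a unit vector $\eta\perp\xi$, and put $B:=\xi\otimes\eta-\eta\otimes\xi$. For a large number $N$, define on each cube
\[
\phi:=N\,\eta\cdot\Big(x-\int_{t_1}^tu_*\,ds\Big),\qquad
w:=\frac{\sqrt2}N\,\nabla\cdot\big(B\,b_1\sin\phi\big)=\sqrt2\,b_1\cos\phi\;\xi+\frac{\sqrt2}N\sin\phi\;B\nabla b_1 .
\]
Since $B$ is antisymmetric, $\nabla\cdot w=0$. Also $\int w=0$ and $\|w\|_{H^{-1}}=O(1/N)$. Set
\[
\Sigma_0:=u_*\otimes w+w\otimes u_*+b_2^2\cos2\phi\;\xi\otimes\xi,\qquad f:=\pa_tw+w+\nabla\cdot\Sigma_0 .
\]
Because $(\pa_t+u_*\cdot\nabla)\phi=0$ and $\xi\cdot\nabla\phi=0$, we find
\[
f=\sqrt2\cos\phi\;\big(\pa_tb_1+u_*\cdot\nabla b_1+b_1\big)\,\xi+\cos2\phi\;(\xi\cdot\nabla b_2^2)\,\xi+O(1/N).
\]
Thus $f$ is bounded independently of $N$, and it has zero mean. By the Riemann--Lebesgue lemma, it tends weakly to $0$ in $L^4(\T^3)$ as $N\to\infty$, uniformly in $(v,t)$.

Let $\mathcal R$ be the inverse divergence operator of \cite{DLS3}. It is a Fourier multiplier of order $-1$, with values in symmetric matrices, such that $\nabla\cdot\mathcal Rf=f$ for $f$ of zero mean. It is compact from $L^4$ to $C^0$, so $\mathcal Rf\to0$ uniformly.

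We define $\Sigma:=\Sigma_0-\mathcal Rf$. Then $w$ and $\Sigma$ are regular, they solve \eqref{weq}, and $\int\tr\Sigma\to0$ uniformly as $N\to\infty$. Finally, since $2\cos^2\phi=1+\cos2\phi$,
\[
u\otimes w+w\otimes u+\frac{w\otimes w}\rho-\Sigma-\chi^2b^2\,\xi\otimes\xi=O(\delta_1)+o(1)\qquad\text{as }N\to\infty .
\]
The constant in $O(\delta_1)$ depends only on the bounds for $\rho$, $1/\rho$ and $b$. Taking $\delta_1$ small and then $N$ large gives all the assertions. \qed

\end{document}
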